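# Escape barrier of a shock in one-dimensional reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lifetime of the metastable states of the open totally asymmetric exclusion process with local reactions of rate $\varepsilon/L$. For small $\varepsilon$ we prove that its logarithm is $L$ times an explicit barrier, up to a relative error $O(\varepsilon^2\ln(1/\varepsilon))$. The random walk potential of the shock is correct at leading order and incorrect at the next. For activated Langmuir kinetics it overestimates the lifetime of the low density state by a factor exponential in $L$. The result extends to all weaker reaction rates $\gg L^{-2}\ln L$.

---

Long memory is hard to obtain in a noisy one-dimensional system with local interactions, unless one has a conservation law, forbidden transitions or elaborate error correction [1]. Rákos, Paessens and Schütz [2] found it in the totally asymmetric exclusion process (TASEP) with a weak nonconservative reaction. Building on domain wall theory [3] and on work on Langmuir kinetics [4], they described the shock between a low density (LD) and a high density (HD) domain as a random walker in a potential. When this potential has a maximum in the bulk, both states should live for a time exponential in the system size.

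Rákos and Paessens [5] extended this picture to general local reactions, identified the exponent with the barrier of the random walk, and compared it with simulations. The random walk is an assumption in both works. Rigorous results on related models concern hydrodynamic limits [6], the stationary shock without reactions [7], and slow mixing for symmetric hopping [8]. To our knowledge the exponent has not been derived from the particle dynamics.

In this letter we derive its first two orders in the reaction strength, for every local single-site reaction with an unstable shock. The second order contradicts the random walk picture.

Particles hop to the right with unit rate on sites $1,\dots,L$, subject to exclusion. They enter with rate $\rho_-$ and leave with rate $1-\rho_+$. In addition, the occupation number $\eta_i$ flips with rate $(\varepsilon/L)r_i(\eta)$. Here $r_i\ge0$ is the translate of a fixed local function, set to zero where its range leaves the lattice. Averages in the product measure of density $\rho$ define the source and the activity,
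$$s(\rho)=\langle(1-2\eta_i)r_i\rangle_\rho,\qquad a(\rho)=\langle r_i\rangle_\rho .$$
The reaction $A\varnothing A\rightleftharpoons AAA$ of [2] has $\varepsilon=\Omega_a+\Omega_d$, $K=\Omega_a/\varepsilon$, $s=\rho^2(K-\rho)$ and $a=\rho^2(K+\rho-2K\rho)$.

Let $j(\rho)=\rho(1-\rho)$, $j_\pm=j(\rho_\pm)$ and $v=1-2\rho_-$. The profiles $\rho_L,\rho_R$ solve $\partial_xj(\rho)=\varepsilon s(\rho)$ with $\rho_L(0)=\rho_-$ and $\rho_R(1)=\rho_+$. Their currents are $j_L,j_R$, and we put $f=j_R-j_L$.

Fix $\rho_-\in(0,1/2)$ with $s(1-\rho_-)>s(\rho_-)$, which is the instability criterion of [5]. Fix $x_*\in(0,1)$ and choose $\rho_+=1-\rho_-+O(\varepsilon)$ so that $f(x_*)=0$. Then $f'\asymp\varepsilon$. This parametrizes the nonergodic phase at small $\varepsilon$. The barrier per site of the LD state in [2,5] is
$$V_{\rm RW}=\int_{x_*}^1\ln\frac{j_R}{j_L}\,dx=\varepsilon\,\frac{s(1-\rho_-)-s(\rho_-)}{2j_-}(1-x_*)^2+O(\varepsilon^2).\tag{1}$$
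We find instead
$$V=\int_{x_*}^1\frac{2f\,(\rho_R-\rho_L)}{\Sigma}\,dx,\qquad \Sigma(x)=q(\rho_-)+q(\rho_+)+\varepsilon\big[xG(\rho_-)+(1-x)G(\rho_+)\big],\tag{2}$$
where $q=j|j'|$ and $G=a+2js'$.

Let $M=L^{-1}\sum_i\eta_i$. Fix a level $\bar M$ beyond the saddle, that is, $x_*\rho_-+(1-x_*)(1-\rho_-)<\bar M<1-\rho_-$. The lifetime $\tau$ of the LD state is the first time at which $M\ge\bar M$, starting from the empty lattice.

**Theorem.** *There are $\varepsilon_0,C>0$ such that, for every sequence $\varepsilon=\varepsilon_L\le\varepsilon_0$ with $\varepsilon L/\ln L\to\infty$,*
$$|\ln\mathbb E\tau-LV|\le CL\varepsilon^3\ln(1/\varepsilon)+o(\varepsilon L).$$
*The same estimate holds for $\ln\tau$ with probability tending to one. The upper bound on $\tau$ holds for every initial configuration.*

The constants are locally uniform in $\rho_-$ and $x_*$. Exchanging particles with holes and left with right, which we call the mirror image, gives the HD lifetime. Its barrier is the integral (2) over $[0,x_*]$, with $|f|$ in place of $f$.

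To compare (1) and (2), set $\Gamma=G-(j'-2j/j')s$. Differentiating $q$ along the two profiles gives
$$\Sigma=(\rho_R-\rho_L)(j_L+j_R)+\varepsilon[x\Gamma(\rho_-)+(1-x)\Gamma(\rho_+)]+O(\varepsilon^2).$$
Since $\ln(j_R/j_L)=2f/(j_L+j_R)+O(\varepsilon^3)$, it follows that
$$V=V_{\rm RW}\Big[1-\varepsilon\,\frac{(2+x_*)\Gamma(\rho_-)+(1-x_*)\Gamma(1-\rho_-)}{6j_-v}\Big]+O(\varepsilon^3).\tag{3}$$

For the reaction of [2], the instability criterion reads $K>1-j_-$, and
$$\Gamma(\rho_-)=\tfrac{2j_-}{v}\rho_-(K-\rho_-)(2-3\rho_-),\qquad \Gamma(1-\rho_-)=\tfrac{2j_-}{v}(1-\rho_-)(K-1+\rho_-)(1-3\rho_-).$$
The numerator in (3) is always positive, because $K-\rho_->K-1+\rho_->0$ and $2\rho(2-3\rho)+(1-\rho)(1-3\rho)=1-3\rho^2>0$. So at every small fixed $\varepsilon$ the random walk overestimates the LD lifetime by a factor at least $e^{c\varepsilon^2L}$. For example, $K=7/8$, $\rho_-=1/4$ and $x_*=1/2$ give $V=V_{\rm RW}(1-\tfrac23\varepsilon)+O(\varepsilon^3)$.

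For rates $\omega=\varepsilon/L$ with $L^{-2}\ln L\ll\omega\ll L^{-1}$, the theorem gives $\ln\mathbb E\tau\sim LV_{\rm RW}\asymp\omega L^2$. Superpolynomial lifetimes therefore persist far below the scaling of [2], in a strip of width $\omega L$ around the coexistence line. The threshold $L^{-2}$ is the one predicted for stable shocks in [9].

We now prove the theorem. We bias the boundary currents and the reactions by a field that depends on $M$, and evaluate the likelihood of the biased motion. The constants $c,C$ depend only on $r,\rho_-,x_*,\bar M$. We fix a small $\delta>0$, take $L$ large, and let $\delta\to0$ at the end.

The main tool is the path representation of the TASEP and its backward geodesics [10]. Each bond $i=0,\dots,L$ carries a Poisson clock with the rate of the corresponding jump. Let $N_-(I)$ and $N_+(I)$ count entries and exits during a time interval $I$, and put $h(i,t)=N_-([0,t])-\sum_{k\le i}\eta_k(t)$. A ring at bond $i$ replaces $h(i)$ by $\min\{h(i-1),h(i+1)+1\}$, with a missing term omitted at the ends.

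A *path* $\gamma$ is a nearest-neighbour walk on the bonds. It may step at any time, but it may not sit on a bond whose clock rings; arriving at that instant is allowed. Let $w(\gamma)$ count its left steps, and let $k(\gamma)$ count attachments minus detachments to its left. The update rule gives
$$h(\text{end})\le h(\text{start})+w(\gamma)-k(\gamma).\tag{4}$$
Equality holds for the *geodesic*, which is traced backwards by stepping at each ring to the minimizing neighbour, with a fixed rule for ties. Geodesics coalesce when they meet, so they never cross.

The next identity is a form of the Rains–Emrah–Janjigian–Seppäläinen formula [11]. Write $\varphi(p)=\ln[p/(1-p)]$.

**Lemma 1.** *Consider a pure TASEP with entry rate $p$ and exit rate $1-p'$. Start it from the product measure with density $p$ left of bond $i$ and $p'$ right of it. With $\theta=\varphi(p')-\varphi(p)$,*
$$\ln\mathbb Ee^{\theta[h(m,t)-h(i,0)]}=\int_p^{p'}[tj(\rho)-(m-i)\rho]\,d\varphi(\rho).$$

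*Proof.* Let $m=i$, and weight jumps across bond $i$ by $e^\theta$. Apply this weighted generator to the initial measure and divide by that measure. The inner bonds contribute $\eta_L-\eta_1$, and the ends contribute $\eta_1-p$ and $p'-\eta_L$. So the measure is an eigenvector with eigenvalue $p'-p=\int j\,d\varphi$. For $m\ne i$, the factor $e^{\theta[h(m,0)-h(i,0)]}$ moves the density step to $m$, with normalization $[(1-p')/(1-p)]^{m-i}$. ∎

Let $w_{\min}$ be the least weight of a path from $(i,0)$ to $(m,t)$ that avoids the end bonds, with $t+|m-i|\le n$. Take $\varphi(p),\varphi(p')=\varphi(\rho)\pm\lambda/2$. By (4) and Chebyshev's inequality, the probability below is at most $e^{-\lambda y+C\lambda^3n}$. Hence, uniformly in $\rho$,
$$\mathbb P\big(w_{\min}\le tj(\rho)-(m-i)\rho-y\big)\le e^{-cy^{3/2}n^{-1/2}}.\tag{5}$$
Choosing $p'=1/2$ instead gives (5), with $\rho=1/2$, for excursions from bond $0$. These may also visit an exit bond of rate at least $1/2$.

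We next replace the boundary currents by autonomous ones. Put $\ell=\lceil\delta^3\varepsilon L\rceil\gg\ln L$. The *left box* consists of bonds $0,\dots,\ell$. Its clocks drive an auxiliary pure TASEP on $\ell$ sites, with entry count $J_-$. The right box and its exit count $J_+$ are the mirror images. Let $F(I)$ count the flips of the real process in the two boxes.

A path inside the left box that goes from bond $0$ to bond $0$ over $I$ has $w\ge J_-(I)$. Some such path has $w\le J_-(I)+\ell$. Hence, with its mirror image,
$$N_\pm(I)\le J_\pm(I)+\ell+F(I).\tag{6}$$

Weight the entries of the auxiliary process by $e^\theta$, and let $\mu_-^\ell(\theta)$ and $\psi_\theta$ be the Perron eigenvalue and eigenfunction. Changing the initial state changes $J_-$ by at most $\ell$, and by at most $1$ if the two states differ by one jump. So the corresponding ratios of $\psi_\theta$ are at most $e^{|\theta|\ell}$ and $e^{|\theta|}$.

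A *biased law* $\tilde{\mathbb P}$ is defined as follows. Divide time into periods of length at least $\ell$. In each period $I$, choose fields $\theta_-,\theta_+,\theta$ depending on the past, and multiply the density by
$$e^{\theta_-J_-(I)-|I|\mu_-^\ell(\theta_-)}\,\psi_{\theta_-}(\text{end})/\psi_{\theta_-}(\text{start})$$
and by the analogous factor for $J_+$. Also multiply the attachment and detachment rates by $e^{\theta}$ and $e^{-\theta}$. All rates change by bounded factors, and the clocks between the boxes remain Poisson.

To reverse (6) we must control long excursions. Put $c_0=(1/4-j_-)/5$. The stationary current of a TASEP with rates $\rho_-$ and $1$ tends to $j_-$ as its length grows [12]. Fix a length $\ell_1$ for which it is below $1/4-3c_0$. An interval $I$ with integer ends and $|I|\ge\ell$ is *bad* if one of the following, or its mirror image, occurs:

- There are at least $c_0|I|$ flips during $I$.
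- Every path from bond $0$ to bond $0$ over $I$, within bonds $\le\ell_1$, has $w\ge(1/4-2c_0)|I|$.
- Some excursion from bond $0$ within $I$ avoids bond $L$, lasts at least $|I|-2$, and has $w\le(1/4-c_0)|I|$.

Let $Y(I)$ count the flips and the rings of the end bonds in the union of the bad intervals contained in the $2\ell$-neighbourhood of $I$. Every path from bond $0$ to bond $0$ over $I$ that avoids bond $L$ satisfies
$$w-k\ge J_-(I)-F(I)-Y(I).\tag{7}$$
Indeed, an excursion that leaves the box has $w\ge\ell$. Enclose it in a shortest integer interval of length at least $\ell$. If that interval is not bad, $w$ exceeds the increment of $J_-$ plus the number of flips. If it is bad, the deficit is counted by $Y$. The remaining pieces of the path lie in the box.

Define $\mu_-(\theta)=p'-\rho_-$, where $\varphi(p')=\varphi(\rho_-)+\theta$. Define $\mu_+$ in the same way from $1-\rho_+$. This is the current generating function predicted in [13]. It satisfies $\mu_\pm'(0)=j_\pm$ and $\mu_\pm''(0)=q(\rho_\pm)$.

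**Lemma 2.** *There is $\theta_1>0$ such that, for all fields bounded by $\theta_1$,*
$$\ln\tilde{\mathbb E}e^{\theta_1Y(I)}\le(|I|+\ell)e^{-c\ell},\qquad|\mu_\pm^\ell-\mu_\pm|\le e^{-c\ell}.$$
*The first bound also holds conditionally on the past before the neighbourhood of $I$.*

*Proof.* Given the past, an interval $I'$ is bad with probability at most $e^{-c|I'|}$. The three alternatives are large deviations of a Poisson count, of the current of a fixed finite chain, and of the type (5). The likelihood ratio over $I'$ has second moment at most $e^{C\theta_1|I'|}$. By Cauchy–Schwarz the same bound, with smaller $c$, holds under $\tilde{\mathbb P}$.

By Vitali's lemma, the bad intervals are covered by the triples of a disjoint subfamily. Successive conditioning and Cauchy–Schwarz show that a given family contributes at most $\prod e^{-c|I'|}$ to $\tilde{\mathbb E}e^{\theta_1Y}$. The sum over families is at most $\prod_{I'}(1+e^{-c|I'|})$, which proves the first bound.

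For the second, run a pure TASEP on $2\ell$ sites with the same inner and entry clocks and with exit rate $1-p'\ge1/2$. Start it from the product measure of density $p'$. By Lemma 1, its entry count $N$ satisfies $\mathbb Ee^{\theta N}=e^{t\mu_-(\theta)}$. By the remark after (5), the preceding arguments apply to it with visits to the exit allowed. Thus (6) and (7) give $|N-J_-|\le2\ell+Y$. Now let $t\to\infty$ in
$$e^{t[\mu_-(\theta)-\mu_-^\ell(\theta)]}=e^{O(\ell)}\,\tilde{\mathbb E}e^{\theta(N-J_-)},$$
using the first bound and Jensen's inequality. ∎

Consequently, for $I$ within one period and small $|\lambda|$, conditionally on the past,
$$\ln\tilde{\mathbb E}e^{\lambda J_\pm(I)}\le|I|\big[\lambda\mu_\pm'(\theta_\pm)+C\lambda^2+2e^{-c\ell}\big]+C(|\theta_\pm|+|\lambda|)\ell.\tag{8}$$

From now on lengths, times, heights and counts are divided by $L$; in particular $\ell\approx\delta^3\varepsilon$. Periods have length at least $\delta$, and all fields are $O(\varepsilon)$. Let $\rho(x,t)$ be the density in a block of $n=n(\delta)$ sites, and let $T_0=12/v^2$.

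For each integer $k$ consider the *window* $[k-3T_0,k+2]$, with *core* $[k,k+1]$. Let $C_0$ be a large constant. Let $Z$ be the least $z\in[0,1]$ for which the following hold throughout the window, with $u=C_0(\varepsilon^2+\delta+z)$. If there is none, put $Z=1$.

- **(a)** Every path between the boxes has $w\ge j(p)\Delta t-p\,\Delta x-u$ for all $p\in[0,1]$.
- **(b)** For all intervals $I$, $|J_\pm(I)-\int_I\mu_\pm'(\theta_\pm)dt|\le z^{3/4}|I|^{1/2}+u$.
- **(c)** $Y([k-2T_0,k+1])\le u$, and no clock rings more than $u$ times in time $\delta$. Every space-time triangle or quadrilateral $\mathcal R$ contains at most $C_0\varepsilon|\mathcal R|+u$ flips. Its net number of attachments is within $u$ of $\varepsilon\iint_{\mathcal R}s(\rho)$.
- **(d)** The number of hops in $\mathcal R$, divided by $L^2$, is within $\delta u$ of $\iint_{\mathcal R}j(\rho)$. The block averages of $r_i$ and $\eta_ir_i$ are within $u$, in space-time $L^1$, of their product expectations at density $\rho$.

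**Lemma 3.** *Given the past before the window, $\tilde{\mathbb P}(Z>z)\le e^{-cL(z^{3/2}+\delta^2)}$ for $0\le z<1$.*

*Proof.* After rounding to the lattice there are only polynomially many conditions. Item (a) follows from (5).

For (b), iterate (8) over the $O(1/\delta)$ periods. A deviation $y\ge u/2$ then has probability at most $\exp[-cL\min(y,y^2/|I|)+CL\varepsilon^2\delta^2]$, which suffices.

Item (d) follows from a martingale bound at speed $L^2$ and the superexponential one-block estimate [14]. The latter says that, for a local function and large $n$, a fixed positive $L^1$ error has probability below any prescribed $e^{-CL}$. Its usual Feynman–Kac proof, relative to the uniform measure, applies here. The initial state costs at most $2^L$, and the boundaries and flips add only $O(1)$ to the quadratic form. Cauchy–Schwarz transfers the estimate to $\tilde{\mathbb P}$.

Item (c) follows from Lemma 2, Poisson tails, the one-block estimate and Bernstein's inequality. The bias changes the compensator of the flips by $O(\varepsilon^2)$. Bernstein's exponent $L\min(y,y^2/\varepsilon)$ is at least $cLy^{3/2}$ for $\varepsilon^2\le y\le C$. ∎

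Henceforth $u=C_0(\varepsilon^2+\delta+Z)$ and $U=u+Z^{3/4}$. Integrating the tail bound gives
$$\ln\tilde{\mathbb E}e^{CL\varepsilon^2U}\le C'L\varepsilon^2(\varepsilon^2+\delta),\qquad \ln\tilde{\mathbb E}e^{CL\varepsilon u}\le C'L\varepsilon(\varepsilon^2+\delta).\tag{9}$$

A window is *good* if $Z\le z_0$, a small constant. The fields change $Z$ by at most $C\varepsilon$. So under $\mathbb P$ a window is good for all choices of fields, except with probability $e^{-cL}$.

We can now locate the shock. In a good window, a geodesic reaches one of the boxes within time $T_0$. Otherwise (a), with $p=1/2$, makes $h$ grow along it by at least $T_0/4-1/2-C(\varepsilon+U)$. But (6) and (b) allow at most $j_-T_0+1+C(\varepsilon+U)$, and $T_0(1/4-j_-)=3$.

A point is of *left* or *right type* according to the box its geodesic reaches first. As geodesics do not cross, a single position $X(t)$ separates the two types. The shock *touches* an end when $X$ is adjacent to the corresponding box.

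If the shock does not touch the left end during $I=[t',t]$, then
$$N_-(I)\ge J_-(I)-2\ell-2F(I')-Y(I'),\qquad I'=[t'-T_0,t].\tag{10}$$
To see this, follow the geodesic from $(0,t)$ back to its last visit to the left box at a time $t''\le t'$. It avoids the right box, and $t''\ge t'-T_0$. Apply (7) on $[t'',t]$ and subtract (6) on $[t'',t']$. The mirror image holds as well.

Call a time $t$ *free* if the shock has not touched the right end during $[t-T_0,t]$. Fix $M'\in(\bar M,1-\rho_-)$.

**Lemma 4.** *Let $t$ lie in the core $[k,k+1]$ of a good window in which $M\le M'$ up to time $t$. Then the shock has not touched the left end during $[t-T_0,t]$, and*
$$\int_0^X\rho\,dx=\int_0^X\rho_L\,dx+J_-([t-X/v,t])-\frac{j_-X}{v}+O(u),\tag{11}$$
$$\int_k^tdt'\int_0^{X(t')}(\rho-\rho_-)^2dx\le Cu.\tag{12}$$
*The mirror image of (11) holds at free times, and that of (12) holds with the integral restricted to free times. At all times*
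$$\int_X^1\rho\,dx\ge(\rho_+-C\varepsilon)(1-X)-CU.\tag{13}$$
*If $t$ is not free, then $1-X\le C(\varepsilon+U)$.*

*Proof.* Put $g=h-j_-t+\rho_-x$. Let $(x,t)$ be of left type, with geodesic $\gamma$ reaching the left box at time $t'$. Let $\chi$ be the characteristic of speed $v$ from $(0,t_x)$ to $(x,t)$, where $t_x=t-x/v$. Let $b$ be the largest horizontal distance from $\gamma$ to the line through $\chi$. Then $|t'-t_x|\le C(b+u)$.

Split $\gamma$ where the distance $b$ is attained. Apply (a) with $p=\rho_-$ to the earlier piece and with $p=\rho_-\pm cb$ to the later one. This gives
$$g(x,t)\ge g(0,t')-k(\gamma)+cb^2-Cu.\tag{14}$$
By (6), (b) and (c), we have $g(0,t)-g(0,t')+k(\gamma)\le C\varepsilon(x+b)+CU$. Since $C\varepsilon b-cb^2\le Cu$,
$$\int_0^x\rho\le(\rho_-+C\varepsilon)x+CU.\tag{15}$$
Its mirror image is (13). Touching the left end would force $M\ge\rho_+-C(\varepsilon+U)>M'$. So it does not occur, and (10) is available.

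Define the lag $\Xi=g(0,t_x)-g(x,t)-k(\chi)$. By (6), (10) and (b),
$$|g(0,t_x)-g(0,t')|\le C(\varepsilon b+Z^{3/4}b^{1/2}+u).$$
The flips between $\gamma$ and $\chi$ lie in a strip of width $C(b+u)$, so $|k(\gamma)-k(\chi)|\le C(\varepsilon b+u)$. Inserting both bounds in (14) and using Young's inequality gives $\Xi\le Cu$ at left-type points.

Now average $\Xi$, at fixed $x$, over a strip $\mathcal S$ of characteristics whose starting times fill an interval of length $\delta$. By (c), $\Xi$ varies by $O(u)$ across the strip. Along a characteristic, $h$ changes through hops, through the particles crossed, and through the flips counted by $k(\chi)$. Since $j_-+v(\rho-\rho_-)-j(\rho)=(\rho-\rho_-)^2$, item (d) gives
$$\Xi=\frac1{v\delta}\iint_{\mathcal S}(\rho-\rho_-)^2+O(u).$$
Thus $|\Xi|\le Cu$ at left-type points. In each strip choose the farthest left-type point with time in $[k,t]$, and sum over the strips. This proves (12). It also proves the same bound on the triangle to the left of the characteristic ending at $(X,t)$.

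For that characteristic, (c) and Cauchy–Schwarz give $k(\chi)=\varepsilon s(\rho_-)X^2/(2v)+O(u)$, because $\varepsilon\sqrt u\le u$. Now (11) follows from
$$\int_0^X\rho=\rho_-X+g(0,t)-g(0,t_X)+k(\chi)+\Xi$$
and $\rho_L(x)=\rho_-+\varepsilon s(\rho_-)x/v+O(\varepsilon^2)$. At free times the mirror image of (10) is available, and the same proof applies on the right.

Finally, suppose $t$ is not free. At the last touching time, (15) gives $M\le\rho_-+C(\varepsilon+U)$. By (6), (10) and (b), $M$ changes by $O(\varepsilon+U)$ afterwards. Comparison with (11) and (13) bounds $1-X$. ∎

We next choose the bias. Put
$$H(x,\theta)=\tfrac12\Sigma(x)\theta^2-f(x)\theta,\qquad m(x)=\int_0^x\rho_L+\int_x^1\rho_R .$$
Let $\vartheta$ be a positive Lipschitz function on $[0,1]$ with $\vartheta,|\vartheta'|\le C\varepsilon$. The map $m+j_-\vartheta$ is strictly decreasing. Define $\Theta$ by $\Theta(m(x)+j_-\vartheta(x))=\vartheta(x)$, continued by constants, and let $W'=\Theta$. Write $\theta_0=\vartheta(1)$ and $M_1=m(1)+j_-\theta_0$. A change of variables gives
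$$W\big(m(x)+j_-\vartheta(x)\big)-W(M_1)+\tfrac12j_-\theta_0^2=\int_x^1\vartheta\,(\rho_R-\rho_L)\,dx'+\tfrac12j_-\vartheta(x)^2.\tag{16}$$

Let $t_0\le t_1$ be multiples of $\delta$. During the preparation period $[t_0-1/v,t_0]$, only the field $\theta_-=\theta_0$ acts. From $t_0$ to $t_1$, use periods of length $\delta$ with $\theta_-=-\theta_+=\theta=\Theta(M)$, evaluated at the start of each period. At other times there is no bias.

Let $\xi=J_-([t_0-1/v,t_0])-j_-/v$. Let $D_n$ be $J_--J_+$ plus the net number of attachments in the $n$th period. The likelihood ratio $\Lambda=d\tilde{\mathbb P}/d\mathbb P$ satisfies
$$\frac{\ln\Lambda}{L}=\theta_0\xi-\tfrac12j_-\theta_0^2+\sum_n\theta_nD_n-\int_{t_0}^{t_1}\hat H\,dt+O\big(\varepsilon^3+\varepsilon^2\delta^2(1+t_1-t_0)\big),\tag{17}$$
where
$$\hat H=\mu_-(\theta)+\mu_+(-\theta)+\frac\varepsilon L\sum_ir_i\big(e^{(1-2\eta_i)\theta}-1\big).$$
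Here we used Lemma 2 and the bound on the ratios of $\psi$. In Eq. (17) and below, $\theta_n$ denotes the field in the $n$th period.

**Lemma 5.** *Under the hypotheses of Lemma 4, call a time regular if it is free and at least $t_0+T_0$. At regular times up to $t_1$,*
$$M=m(X)+j_-\vartheta(X)+O(U).$$
*At other times this holds with error $O(\varepsilon+U)$. For $I\subset[k,t]\cap[t_0,t_1]$,*
$$\Big|\int_I\big[\hat H-H(X,\vartheta(X))\big]dt\Big|\le C\varepsilon^2U+C\varepsilon^3\,|\{\text{irregular times in }I\}|.$$

*Proof.* During the time $T_0$ preceding a regular time, $M$ varies by $O(\varepsilon+U)$, so $\theta$ varies by $O(U)$. By (b), Eq. (11) and its mirror image become
$$\int_0^X(\rho-\rho_L)=j_-\theta X+O(U),\qquad\int_X^1(\rho-\rho_R)=j_-\theta(1-X)+O(U).\tag{18}$$
Thus $M-j_-\theta=m(X)+O(U)$, while $\theta=\Theta(M)+O(\varepsilon u)$ by (c). The map $M\mapsto M-j_-\Theta(M)$ has slope close to one. This proves the first claim and gives $\theta=\vartheta(X)+O(\varepsilon U)$.

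The third derivatives of $\mu_-$ and $\mu_+$ at zero differ by $O(\varepsilon)$. Hence, after time integration and use of (d),
$$\hat H=\theta(j_--j_+)+\tfrac12\theta^2[q(\rho_-)+q(\rho_+)]+\varepsilon\theta\int s(\rho)+\tfrac12\varepsilon\theta^2\int a(\rho)+O(\varepsilon^2u).$$
Expand $s$ and $a$ around $\rho_-$ to the left of $X$ and around $\rho_+$ to the right. The quadratic remainders are controlled by (12), and the linear terms by (18). The profile equation gives
$$\varepsilon\int_0^Xs(\rho_L)+\varepsilon\int_X^1s(\rho_R)=j_+-j_--f(X).$$
The result is $H(X,\theta)+O(\varepsilon^2U)$. Since $\partial_\theta H=O(\varepsilon)$, we may replace $\theta$ by $\vartheta(X)$.

At irregular times the same computation holds with $U+\varepsilon$ in place of $U$. Indeed, all fields are $O(\varepsilon)$, and when the time is not free the right domain has length $O(\varepsilon+U)$. ∎

Two bounds remain. Put
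$$\zeta=\kappa\varepsilon^2(\varepsilon^2+\delta),\qquad\varrho=(\varepsilon^2+\delta)\ln\frac1{\varepsilon^2+\delta}+\sqrt\delta .$$
The constant $\kappa$ is chosen large compared with the constants so far, and then $\varepsilon_0$ and $\delta$ are chosen small. Let $T_1\ge3T_0+1$ be a multiple of $\delta$. Let $R$ be the sum of $Y+F$ over $[t_0-T_0,t_1]$ and $\ell$ times the number of periods.

We first bound $\tau$ from below. Define $x^\dagger>x_*$ by $f^2=4\Sigma\zeta$. For $x\ge x^\dagger$ take
$$\vartheta=\big(f+\sqrt{f^2-2\Sigma\zeta}\big)/\Sigma,$$
so that $H(x,\vartheta)=-\zeta$. Continue $\vartheta$ as a constant for $x<x^\dagger$. Then $0\le\vartheta'\le C\varepsilon$, uniformly in $\kappa$, so $W$ is concave. Put $M^\dagger=m(x^\dagger)+j_-\vartheta(x^\dagger)$. Since $f'\asymp\varepsilon$, the value $V_-$ of (16) at $x^\dagger$ is at least $V-C\varepsilon\varrho$.

With probability tending to one, $M\le\rho_-+\epsilon_1$ up to time $T_1$, where $\epsilon_1$ is a small constant. To see this, couple with the pure TASEP whose exit rate exceeds $\rho_-$ by a much smaller constant. Started empty, it is dominated by its stationary state, whose density converges in probability to $\rho_-$ [12]. Discrepancies arise only through flips and through the difference of the exit rates. It suffices to check multiples of $\delta$, by (c).

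Suppose that this event occurs, that $\tau\le T$, and that all windows meeting $[T_1,T]$ with cores after $T_1-1$ are good. Let $t_1$ be the first multiple of $\delta$ with $M\ge M^\dagger$. Let $t_0\ge T_1$ be the first multiple such that the shock does not touch the right end during $[t_0,t_1]$. Fix the values of $t_0$ and $t_1$, and use the corresponding bias.

The mass increment in a period is $\Delta M_n=D_n-(J_--N_-)+(J_+-N_+)$. Apply (6) in each period and the mirror image of (10) once, on $[t_0,t_1]$. With concavity this gives
$$\sum_n\theta_nD_n\ge W(M^\dagger)-W(M(t_0))-C\varepsilon R .$$
Up to $t_1$ we have $M\le M^\dagger+Cu$. By Lemma 5, $X\ge x^\dagger-CU$ at regular times, so $H(X,\vartheta(X))\le-\zeta+C\varepsilon^2U$. Irregular times occur only before $t_0+T_0$ and contribute $O(\varepsilon^3+\varepsilon^2U)$.

If $t_0>T_1$, the shock touched the right end within time $\delta$ before $t_0$. Then (11) gives $M(t_0)=m(1)+\xi+O(u)$. By concavity,
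$$W(M(t_0))\le W(M_1)+\theta_0(\xi-j_-\theta_0)+C\varepsilon u .$$
The term $\theta_0\xi$ therefore cancels in (17), and
$$\frac{\ln\Lambda}L\ge V_-+\zeta(t_1-t_0)-C\Big[\varepsilon u+\varepsilon^2\sum_kU_k+\varepsilon R\Big].$$
Here $u$ belongs to the window of the touching time, and the sum runs over the cores meeting $[t_0,t_1]$.

Split the windows into boundedly many families of disjoint ones. Hölder's inequality, (9), Lemma 2 and Poisson domination of $F$ then show that the event has probability
$$\tilde{\mathbb E}[\Lambda^{-1};\text{event}]\le\exp\big\{-L\big[V-C\varepsilon\varrho+\tfrac12\zeta(t_1-t_0)\big]\big\}.$$
If $t_0=T_1$, omit the preparation period. The same argument applies with $V$ replaced by $W(M^\dagger)-W(\rho_-+\epsilon_1)\ge c\varepsilon$.

Summing over $t_1$ costs at most a factor $L^2$. Therefore
$$\mathbb P(\tau\le T)\le o(1)+CTe^{-cL}+\delta^{-1}TL^2e^{-L(V-C\varepsilon\varrho)}.\tag{19}$$

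For the upper bound on $\tau$, start from any configuration. Let $\vartheta$ be the positive root of
$$H(x,\vartheta)=\zeta+\varepsilon^2(\kappa\varepsilon-1+x)_+ .$$
Again $\vartheta,|\vartheta'|\le C\varepsilon$ uniformly in $\kappa$. The value of (16) at $x=0$ is at most $V+C\varepsilon\varrho$. Take $t_0=T_1$ and $T=t_0+C_1\varepsilon/\zeta$, rounded to a multiple of $\delta$. Let $t_1$ be the first multiple of $\delta$ not below $\max(\tau,t_0)$, capped at $T$.

Equation (8), with $|\lambda|=\varepsilon+(\delta L)^{-1/2}$, and the bound on the flip rate give $\tilde{\mathbb E}D_n^2\le C(\varepsilon^2\delta^2+\delta/L)$. By Lemma 3 and Markov's inequality, with $\tilde{\mathbb P}$-probability at least $1/2$ all relevant windows have $Z=0$ and
$$\varepsilon R+\varepsilon\sum_nD_n^2\le C\varepsilon\sqrt\delta .$$
We work on this event. If $\tau\le t_0$, then $\ln\Lambda\le LV$ directly from (17) and (b). Suppose $\tau>t_0$.

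Since $W$ is increasing and $W',|W''|\le C\varepsilon$,
$$\theta_nD_n\le\Delta W_n+C\varepsilon D_n^2+C\varepsilon(D_n-\Delta M_n)_+ .$$
By (6) and (10), the last terms sum to at most $C\varepsilon R$. Equations (11), (13) and (b) give $M(t_0)\ge M_1-CU$ and $\xi=j_-\theta_0+O(U)$.

At a time that is not free, either $1-X\le C\varepsilon$ or $U\ge\varepsilon$. In the first case the extra term in $H$ absorbs the error $C\varepsilon^3$ of Lemma 5. In the second case $C\varepsilon^2U$ absorbs it. Hence (17) yields
$$\frac{\ln\Lambda}L\le V+C\varepsilon\varrho-\tfrac12\zeta(t_1-t_0).$$

For large $C_1$, the right side is at most $-\varepsilon$ when $t_1=T$. But $\tilde{\mathbb P}(\Lambda\le e^{-\varepsilon L})\le e^{-\varepsilon L}$. So with $\tilde{\mathbb P}$-probability at least $1/3$ we have both $\tau\le T$ and $\ln\Lambda\le L(V+C\varepsilon\varrho)$. Thus
$$\mathbb P(\tau\le T)\ge\tfrac13e^{-L(V+C\varepsilon\varrho)}$$
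from every initial configuration. Repeated trials give $\mathbb E\tau\le3Te^{L(V+C\varepsilon\varrho)}$.

This bound and (19) prove the theorem. All polynomial factors are $e^{o(\varepsilon L)}$, Markov's inequality gives the upper bound in probability, and $\varrho\le2\varepsilon^2\ln(1/\varepsilon)+o(1)$ as $\delta\to0$. ∎

In summary, the escape exponent is that of a single particle with the hydrodynamic shock velocity, but with diffusion constant $\Sigma/[2(\rho_R-\rho_L)^2]$. The random walk of [2] takes the fluctuations arriving at the shock to be those of a local product measure. In fact they originate at the boundaries. On their way they collect reaction noise, the term $a$ in $G$, and are amplified or damped by the source, the term $2js'$. The function $\Gamma$ measures the resulting departure from local equilibrium. The theorem is restricted to small $\varepsilon$ and does not determine the $\varepsilon^3$ term or the prefactor. These, and the exponent at strong reaction, remain open.
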